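# Discrete harmonic maps into CAT(0) spaces: uniform Lipschitz bounds and first-order convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study harmonic maps from weighted graphs that discretize a Riemannian manifold at scale $h$, including the cotangent and Voronoi schemes. The domain has any dimension, and the target is any complete CAT(0) space. We prove that discrete harmonic maps satisfy a Lipschitz estimate independent of the mesh. We prove error bounds of order $h$ in $L^2$ and $h\sqrt{\log(1/h)}$ in $L^\infty$, where the exponent is optimal. The constants do not depend on the target. We also settle the strong convexity conjecture of Gaster, Loustau and Monsaingeon: it is false as stated, but the discrete energies are uniformly strongly convex on every sublevel set.

## 1. Introduction

### Previous results

Gaster, Loustau and Monsaingeon [GLM] ask when harmonic maps from weighted triangulations converge to smooth harmonic maps. They prove $L^2$ convergence for maps of nonzero degree into negatively curved surfaces, using cotangent weights on strongly acute midpoint subdivisions. Their results on higher dimensions and on uniform convergence assume a modulus of convexity for the discrete energy. They conjecture that this modulus is bounded below uniformly [GLM, §4.1]. They also single out a uniform Lipschitz bound, the discrete analogue of the Eells–Sampson estimate, as a missing and "very strong" result [GLM, §4.4].

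For smooth targets, geodesic finite elements have optimal-order error estimates. These are due to Grohs–Hardering–Sander [GHS], Hardering [H] and, on curved domains, Neumann–Hardering–Praetorius [NHP]. Their constants depend on the curvature of the target and on higher derivatives of the solution. Those methods do not apply to the singular targets of Gromov–Schoen [GS] and Korevaar–Schoen [KS], such as trees and buildings.

Hesse, Rumpf and Sturm [HRS] treat planar domains and trees with one branch point. For real-valued functions, the Voronoi scheme is the classical finite volume method [EGH]; see also [BG]. To my knowledge, neither a convergence rate nor a mesh-independent Lipschitz bound was known for general CAT(0) targets.

### Setting

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge2$. Write $|xy|$ for its distance and $\log_x=\exp_x^{-1}$. Let $(X,d)$ be a complete CAT(0) space and $\rho:\pi_1M\to\operatorname{Isom}X$ a homomorphism.

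A *map* on a subset of $M$ means a $\rho$-equivariant map from its preimage in $\widetilde M$ to $X$. Distances between values at nearby points are computed on nearby lifts.

**Definition.** Fix $\Lambda\ge1$. A *network of scale $h$* is a graph with vertices $x_i\in M$, $i\in V$, and edge weights $\omega_{ij}$, satisfying the following.

**(N1)** Distinct vertices are at least $h/\Lambda$ apart, edges have length at most $\Lambda h$, and $0<\omega_{ij}\le\Lambda h^{m-2}$.

**(N2)** There is a Lipschitz partition of unity $\varphi_i\ge0$, with $\varphi_i(x_i)=1$ and $\operatorname{supp}\varphi_i\subset B(x_i,\Lambda h)$, such that
$$\nabla\varphi_i=-\sum_{j\sim i}\omega_{ij}\,k_{ij}\,\xi_{ij}.$$
Here $k_{ij}=k_{ji}\le\Lambda h^{-m}$ is a probability density supported in $B(x_i,\Lambda h)$. The measurable vector field $\xi_{ij}=-\xi_{ji}$ satisfies $|\xi_{ij}(x)-(\log_xx_j-\log_xx_i)|\le\Lambda h^2$ wherever $k_{ij}(x)>0$.

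In §2.2 we check that the sequences constructed in [GLM, §5] are networks. So are Voronoi graphs, which exist on every $M$ at every small scale.

For a discrete map $v$ and an edge $e=ij$, put $|v|_e=d(v_i,v_j)$ and
$$E_h(v)=\tfrac12\sum_e\omega_e|v|_e^2 .$$
The energy $E_h(v;U)$ counts only edges with both ends in $U$. The map $v$ is *harmonic at $i$* if $v_i$ is the barycenter of the neighboring values $v_j$ with weights $\omega_{ij}$. The interpolant $\hat v(x)$ is the barycenter of the $v_i$ with weights $\varphi_i(x)$. For functions on vertices, put $\|f\|_U^2=h^m\sum_{x_i\in U}f_i^2$; we omit $U$ when summing over the whole domain.

**Convention.** The positive constants $C,c,C_1,r_0$ depend only on $(M,\Lambda)$, and $h$ is small in terms of $(M,\Lambda)$. They do not depend on $X$ or $\rho$.

### Results

**Theorem A (Lipschitz estimate).** Let $v$ be harmonic at the vertices of $B(x_0,R)$, where $C_1h\le R\le r_0$. Then the Lipschitz constant of $\hat v$ near $x_0$ is at most
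$$C\big(R^{-m}E_h(v;B(x_0,R))\big)^{1/2}.$$
In particular, if $v$ is harmonic everywhere, then $\hat v$ is $C\sqrt{E_h(v)}$-Lipschitz.

**Theorem B (Dirichlet problem).** Let $u$ be harmonic on an open set $\Omega\subsetneq M$, with $|du|\le L$. Let $S$ be a set of vertices at distance at least $\delta$ from $M\setminus\Omega$, where $100\Lambda h\le\delta\le r_0$. Let $v$ be harmonic on $S$ and equal to $u$ at the other vertices of $\Omega$. Then
$$\|d(u,v)\|\le C_\delta Lh,\qquad \max d(u,v)\le C_\delta Lh\sqrt{\log(1/h)},$$
where $C_\delta$ depends only on $(M,\Lambda,\delta)$. No bound $\max d(u,v)=O(h^{1+\epsilon})$ with fixed $\epsilon>0$ holds for all targets, even on the square grid.

**Theorem C (closed manifolds).** Let $u$ be harmonic on $M$, with energy $E$, and let $v$ be harmonic on $V$. Then:

- (a) $|E_h(v)-E|\le ChE$.
- (b) $\sum_e\omega_e\int k_e\,\big(|v|_e-|du(\xi_e)|\big)^2\le Ch^2E$.
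- (c) For some number $t\ge0$, we have $\|d(u,v)-t\|\le Ch\sqrt E$ and $\max d(u,v)\le t+Ch\sqrt{E\log(1/h)}$.

Thus the energy and the pullback lengths are computed with relative error $O(h)$, uniformly over all representations and all targets. The number $t$ is needed because $u$ need not be unique. The next theorem removes it in the classical cases.

**Theorem D (strong convexity).** Let $X$ be a negatively curved Hadamard manifold or a symmetric space of noncompact type. Suppose that $\rho$ fixes no point at infinity.

- (a) For every $K$ there is $\alpha=\alpha(M,\Lambda,X,\rho,K)>0$ such that $\operatorname{Hess}E_h(Z,Z)\ge\alpha\|Z\|^2$ at every map $z$ with $E_h(z)\le K$, on every network.
- (b) The harmonic maps $u$ and $v$ satisfy $\sup_M d(u,\hat v)\le C'h$, with $C'=C'(M,\Lambda,X,\rho)$.
- (c) The energy bound in (a) cannot be dropped. Between closed oriented hyperbolic surfaces, the smooth energy is not strongly convex on any homotopy class. The global moduli of convexity of the discrete energies in [GLM] tend to $0$.

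The main new tools are a Bochner inequality on pairs of points (§3) and its consequence that a randomly sampled harmonic map minimizes the discrete energy up to $O(h^2)$ (§4). I do not know whether the logarithm in Theorems B and C is necessary.

## 2. Preliminaries

### 2.1 Quoted results

We use three facts about CAT(0) spaces; see [S]. The first is Reshetnyak's inequality
$$\big|d(p,q')^2+d(p',q)^2-d(p,q)^2-d(p',q')^2\big|\le2\,d(p,p')\,d(q,q').\tag{1}$$
The second is that the barycenter $b$ of points $p_j$ with weights $\lambda_j$ satisfies
$$\sum_j\lambda_j\big(d(p_j,q)^2-d(p_j,b)^2-d(b,q)^2\big)\ge0\qquad\text{for all }q\in X.\tag{2}$$
The third is that the barycenter is $1$-Lipschitz for the Wasserstein distance $W_1$.

A Lipschitz map $u$ into $X$ has a metric differential $\xi\mapsto|du_x(\xi)|$ at almost every $x$ [K], and its square is a quadratic form [KS, §2.3]. We write $|du|^2$ for the trace of this form, and $E(u)=\frac12\int|du|^2$. *Harmonic* means locally energy minimizing. On balls $B_r=B(x_0,r)$ with $r\le r_0$, the following hold.

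**(H1)** Every Lipschitz map $f$ has a harmonic replacement $u$. It satisfies $E(u)\le E(f)$, $d(u,f)\in H^1_0$ and $|\nabla d(u,f)|\le|du|+|df|$ [KS, §§1.12, 2.2].

**(H2)** A harmonic map is locally Lipschitz, and $\sup_{B_{r/2}}|du|^2\le Cr^{-m}E(u;B_r)$ [KS, Theorem 2.4.6].

**(H3)** If $u,u'$ are harmonic and $p\in X$, then $\Delta d(u,p)^2\ge2|du|^2$ and $\Delta d(u,u')^2\ge0$ weakly [GS, §2], [KS, §2.4], [EF, Chapter 10].

**(H4)** Put $H(u,s)^2=s^{-m-2}\int_{B_s}d(u,u(x_0))^2$. If $u$ is harmonic and $s\le r$, then $H(u,s)\le e^{Cr^2}H(u,r)$.

The last statement is a form of Gromov–Schoen monotonicity; see [GS, §2], and [DM] for general targets. Indeed, with $I(s)=\int_{\partial B_s}d(u,u(x_0))^2$, that theorem gives $s\int_{B_s}|du|^2\ge e^{-Cs^2}I(s)$. Together with (H3), this yields $I'\ge(\frac{m+1}s-Cs)I$, which integrates to (H4).

### 2.2 Random displacements and examples

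Embed $M$ in a Euclidean space, with nearest-point projection $\Pi$. Put $\psi(x)=\Pi(x+\tau)$, where $\tau$ is uniform in a ball of radius $ch$ about $0$. This random diffeomorphism moves points by at most $h$ and is $O(h)$-close to the identity in $C^1$. For fixed $x$, the law of $\psi(x)$ has density at most $Ch^{-m}$.

**Voronoi weights.** Take an $h$-dense set whose separation is at least a fixed multiple of $h$. Let $F_{ij}$ be the common face of the Voronoi cells $W_i,W_j$. Put $\omega_{ij}=\operatorname{area}(F_{ij})/|x_ix_j|$, keeping the edges of positive weight. Then (N1) holds.

At $y\in F_{ij}$, the normal is parallel to $\log_yx_j-\log_yx_i$, which has length $|x_ix_j|(1+O(h))$. Distinct bisectors bounding $W_i$ meet transversally, since three distinct vectors of equal length are not collinear.

Put $\varphi_i(x)=\mathbb P(x\in\psi(W_i))$, with $c$ so small that $\varphi_i(x_i)=1$. Let $k_{ij}$ be the density of $\psi(y)$, for $y$ uniform on $F_{ij}$. The map $\psi$ changes normals and relative areas by $O(h)$. Averaging the Gauss–Green formula for $\psi(W_i)$ therefore gives (N2).

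**Cotangent weights.** Take a triangulation by uniformly nondegenerate simplices of size comparable to $h$, whose dihedral angles are acute and bounded away from $\pi/2$. Use the Riemannian barycentric coordinates $\varphi_i$, defined by $\sum_l\varphi_l(x)\log_xx_l=0$.

On each simplex, define $\xi_{ij}$ by $d\varphi_l(\xi_{ij})=\delta_{lj}-\delta_{li}$. Differentiating the defining equation gives $\xi_{ij}=\log_xx_j-\log_xx_i+O(h^3)$. Testing against each $d\varphi_l$ gives
$$\nabla\varphi_i=\sum_{j\ne i}\langle\nabla\varphi_i,\nabla\varphi_j\rangle\,\xi_{ij}.$$
So (N1) and (N2) hold with $\omega_{ij}k_{ij}=-\langle\nabla\varphi_i,\nabla\varphi_j\rangle$, which is comparable to $h^{-2}$ on the simplices containing $ij$.

For $m=2$, these weights equal the cotangent weights up to a factor $1+O(h)$, which can be absorbed into $\xi_{ij}$. This covers the strongly acute sequences of [GLM, §5].

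### 2.3 Analysis on a network

Put
$$\Delta_hf(i)=h^{-m}\sum_j\omega_{ij}(f_j-f_i),\qquad \mathcal D(f)=\sum_{e=ij}\omega_e(f_i-f_j)^2,\qquad \hat f=\sum_if_i\varphi_i .$$
Call $f$ *subharmonic* where $\Delta_hf\ge0$. For an edge function $\ell\ge0$, put
$$g_\ell(x)^2=h^{-m}\sum_{e\subset B(x,4\Lambda h)}\omega_e\ell_e^2,\qquad\text{so that}\qquad\int g_\ell^2\le C\sum_e\omega_e\ell_e^2 .$$

**Lemma 1.** Let $h\le r\le r_0$.

- (a) If $|f_i-f_j|\le\ell_{ij}$ on all edges, then $\hat f$ is $Cg_\ell(x)$-Lipschitz on $B(x,3\Lambda h)$. The same holds for $\hat v$ if $|v|_e\le\ell_e$.
- (b) We have $\|f-\operatorname{mean}f\|^2\le C\mathcal D(f)$. If $f$ is supported in a ball of radius $r$, then $\|f\|^2\le Cr^2\mathcal D(f)$.
- (c) If $f\ge0$ is subharmonic in $B(x_i,r)$, then $f_i\le Cr^{-m/2}\|f\|_{B(x_i,r)}$.
- (d) For smooth $\zeta$, we have $|\Delta_h\zeta|\le C\sup(|\nabla\zeta|+|\nabla^2\zeta|)$. Moreover $\Delta_h|x\,x_0|^2\ge c$ in $B(x_0,r_0)$.

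*Proof.* (a) By (N2), $\nabla\hat f=\sum_{e=ij}\omega_ek_e(f_j-f_i)\xi_{ij}$. Apply Cauchy–Schwarz. For $\hat v$, use the $W_1$ bound for barycenters and Kantorovich duality, with $f=F\circ v$ for $1$-Lipschitz $F:X\to\mathbb R$.

Taking $\ell=0$ shows that the graph and its lift to $\widetilde M$ are connected.

Part (a) also lets us *exchange norms*. For $F=\hat f$ or $F=d(\hat v,p)$, each of $\|F\|_U$ and $\|F\|_{L^2(U)}$ is at most $C$ times the other, taken over the $Ch$-neighborhood $U'$ of $U$, plus $Ch(\sum_{e\subset U'}\omega_e\ell_e^2)^{1/2}$. For $F=d(\hat v,u)$ with $|du|\le L$, one adds $ChL\operatorname{vol}(U')^{1/2}$.

(b) The first inequality follows from the Poincaré inequality for $\hat f$ by exchanging norms. For the second, we may assume $f\ge0$. Since $|\nabla\varphi_i|\le C/h$, we have $\hat f\ge f_i/2$ on $B(x_i,ch)$. The Sobolev inequality for $\hat f$ then gives, with $\kappa=m/(m-1)$,
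$$\Big(r^{-m}h^m\sum_i f_i^{2\kappa}\Big)^{1/\kappa}\le Cr^{2-m}\mathcal D(f).$$
Hölder's inequality finishes the proof.

(c) This is Moser iteration, and it is trivial if $r\le Ch$. Summation by parts gives, for a cutoff $\eta$,
$$\mathcal D(\eta f)\le\sum_{e=ij}\omega_ef_if_j(\eta_i-\eta_j)^2.$$
Apply this and the Sobolev inequality to the subharmonic functions $f^{\kappa^l}$, on radii $(1+2^{-l})r/2$, as long as $2^{-l}r\ge Ch$. This bounds the $L^p$ mean of $f$ on $B(x_i,r/2)$ by $Cr^{-m/2}\|f\|_{B(x_i,r)}$, for some $p\ge c(r/h)^{c}$. Passing to the single value $f_i$ costs a factor $C(r/h)^{m/p}\le C$.

(d) Integrate (N2) against the radially parallel extension of a unit vector at $x_i$. This gives $|\sum_j\omega_{ij}\log_{x_i}x_j|\le Ch^m$. Also $\sup|\nabla\varphi_i|\ge1/(\Lambda h)$, so $\sum_j\omega_{ij}\ge ch^{m-2}$. Both claims follow from Taylor's formula, for $r_0$ small. ∎

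Let $\mathcal E(S)$ be the set of edges with at least one end in $S$.

**Lemma 2.**

- (a) If $v,v'$ are harmonic at $i$, then $\Delta_hd(v,v')(i)\ge0$. Also $h^m\Delta_hd(v,p)^2(i)\ge\sum_j\omega_{ij}|v|_{ij}^2$ for every $p\in X$.
- (b) If $S\ne V$, any values off $S$ have a unique extension harmonic on $S$. The extension is $1$-Lipschitz in the data for the sup distance.
- (c) If $z$ is harmonic on $S\subset V$ and $w=z$ off $S$, then
$$\mathcal D(d(z,w))\le\sum_{e\in\mathcal E(S)}\omega_e\big(|w|_e^2-|z|_e^2\big).$$

*Proof.* Part (a) follows from the $W_1$ bound and (2).

For (b), replace every value on $S$ by the barycenter of its neighbors. By the $W_1$ bound and connectedness, some iterate of this operation is a strict contraction. The dependence on the data follows from (a) and the maximum principle.

For (c), put $f=d(z,w)$. By (2),
$$\sum_j\omega_{ij}\big(d(z_j,w_i)^2-|z|_{ij}^2-f_i^2\big)\ge0\qquad(i\in S).$$
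For $i\notin S$, every summand vanishes. Sum over $i$, and use (1) in the form
$$d(z_j,w_i)^2+d(z_i,w_j)^2\le|z|_{ij}^2+|w|_{ij}^2+2f_if_j.\qquad∎$$

## 3. A Bochner inequality on pairs of points

Let $u$ be harmonic on an open set $\Omega\subset M$, with $|du|\le L$. For nearby points, put
$$G(x,y)=\tfrac12d(u(x),u(y))^2.$$
By (1),
$$|G(x',y')-G(x',y)-G(x,y')+G(x,y)|\le d(u(x),u(x'))\,d(u(y),u(y')).$$
Take difference quotients in a countable dense set of coordinate directions. It follows that the distributional mixed derivative $A=-d_xd_yG$ is bounded, and that for almost every $(x,y)$,
$$|A_{xy}(\xi,\eta)|\le|du_x(\xi)|\,|du_y(\eta)|\qquad\text{for all }\xi,\eta.$$
Therefore
$$Q_{xy}(\xi,\eta)=|du_x(\xi)|^2+|du_y(\eta)|^2-2A_{xy}(\xi,\eta)$$
is a nonnegative quadratic form on $T_xM\oplus T_yM$. In particular, $\sqrt Q$ satisfies the triangle inequality. For a Euclidean target, $Q=|du_x\xi-du_y\eta|^2$.

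Let $P$ denote parallel transport from $x$ to $y$. Define
$$\beta(x,y)=\sup_{|\xi|\le1}Q_{xy}(\xi,P\xi),\qquad \sigma=\Delta_xG-|du|^2(x),\qquad \nu=\beta\,dx\,dy+\sigma .$$
By (H3), $\sigma$ is a nonnegative measure on pairs. The terms $\beta$ and $\sigma$ replace the Hessian and target curvature terms of the Bochner formula.

**Proposition 3.** Let $0<s\le r_0$. Let $\zeta\ge0$ be smooth, with support at distance more than $2s$ from $M\setminus\Omega$. Put $[\zeta]=\int(|\Delta\zeta|+|\nabla\zeta|+\zeta)$. Then
$$\int_{|xy|<s}\zeta(y)\,d\nu\le CL^2s^{m+2}[\zeta].$$

*Proof.* Using a fixed partition of unity, we may work in a ball with a smooth orthonormal frame $e_1,\dots,e_m$. Write $\Delta=\sum_{a\ge1}e_a^2+e_0$ for a vector field $e_0$. On pairs, put $T_a=e_a^x+e_a^y$ and
$$\mathcal L=\sum_{a\ge1}T_a^2+T_0=\Delta_x+\Delta_y+2\sum_{a\ge1}e_a^xe_a^y .$$
Apply (H3) in the variable $y$. In the sense of distributions,
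$$\mathcal LG\ge\sigma+\sum_{a\ge1}Q_{xy}(e_a(x),e_a(y)).$$
Since $|Pe_a(x)-e_a(y)|\le C|xy|$, the triangle inequality for $\sqrt Q$ gives
$$\beta\le2\sum_{a\ge1}Q_{xy}(e_a(x),e_a(y))+CL^2|xy|^2.$$
Hence $\nu\le2\mathcal LG+CL^2|xy|^2$.

Let $\chi=\chi_0(|xy|^2/s^2)$, where $\chi_0\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. Each $T_a$ is tangent to the diagonal, so it preserves the property of vanishing to second order there. Thus $T_a|xy|^2$ and $T_a^2|xy|^2$ are $O(|xy|^2)$. Consequently $|T_a\chi|+|T_a^2\chi|\le C$, independently of $s$.

The formal adjoint of $T_a$ is $-T_a-\operatorname{div}T_a$. Therefore
$$|\mathcal L^*(\zeta(y)\chi)|\le C\big(|\Delta\zeta|+|\nabla\zeta|+\zeta\big)(y)\,\mathbf 1_{|xy|\le2s}.$$
Test the inequality for $\nu$ against $\zeta(y)\chi$, and use $0\le G\le2L^2s^2$ on the support. ∎

The proof refines the translation argument of [KS, §2.4] by keeping its nonnegative remainder. Reading (1) as a Cauchy–Schwarz inequality follows Berg and Nikolaev [BN]. For Bochner inequalities on the energy density, see [F] and [ZZZ].

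## 4. Sampled harmonic maps are almost minimizers

Keep $u$ as in §3. Let $B_i=B(x_i,3\Lambda h)$, and define a random discrete map by
$$w_i=u(\psi(x_i)).$$
Then $d(w_i,u(x_i))\le Lh$.

**Proposition 4.** For the vertices with $\overline{B_i}\subset\Omega$, there are random variables $\varepsilon_i\ge0$ with the following properties.

(a) For every set $S$ of such vertices and every $z$ equal to $w$ off $S$,
$$\sum_{e\in\mathcal E(S)}\omega_e\Big(|w|_e^2-|z|_e^2+\int k_e\big(|z|_e-|du(\xi_e)|\big)^2\Big)\le\sum_{i\in S}\varepsilon_i .$$

(b) We have $\mathbb E\,\varepsilon_i\le Ch^{-m}\nu(B_i\times B_i)+CL^2h^{m+2}$.

(c) If $\zeta\ge0$ is smooth, with support at distance more than $12\Lambda h$ from $M\setminus\Omega$, then
$$\mathbb E\sum_i\big(\inf_{B_i}\zeta\big)\,\varepsilon_i\le CL^2h^2[\zeta].$$

*Proof.* (a) For $p\in X$, let $f_p=\frac12d(u,p)^2$. Define the flux
$$\Phi_{ij}(p)=\int k_{ij}\,df_p(\xi_{ij})=-\Phi_{ji}(p).$$
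Testing (H3) with $\varphi_i$ and using (N2) gives
$$D_i(p):=\big\langle\Delta f_p-|du|^2,\varphi_i\big\rangle=\sum_j\omega_{ij}\Phi_{ij}(p)-\int\varphi_i|du|^2\ \ge0.\tag{3}$$

For $e=ij$, put
$$b_e(z)=\Phi_{ij}(z_i)-\Phi_{ij}(z_j),\qquad a_e^2=\int k_e|du(\xi_e)|^2 .$$
Neither depends on the orientation of $e$. By (1), $|d(f_p-f_q)(\xi)|\le d(p,q)\,|du(\xi)|$ almost everywhere. Hence $\Phi_{ij}$ is Lipschitz on $X$, and
$$2b_e(z)\le2|z|_e\int k_e|du(\xi_e)|=|z|_e^2+a_e^2-\int k_e\big(|z|_e-|du(\xi_e)|\big)^2.\tag{4}$$
In particular, $R_e:=|w|_e^2+a_e^2-2b_e(w)$ is nonnegative. Define
$$\varepsilon_i=2D_i(w_i)+\sum_{e\ni i}\omega_eR_e .$$
Since $z=w$ off $S$, (3) gives
$$\sum_{e\in\mathcal E(S)}\omega_e\big(b_e(z)-b_e(w)\big)=\sum_{i\in S}\big(D_i(z_i)-D_i(w_i)\big)\ge-\sum_{i\in S}D_i(w_i).$$
Inserting (4) and the definition of $R_e$ proves (a).

(b) The law of $\psi(x_i)$ has density at most $Ch^{-m}\mathbf 1_{B_i}$. Therefore
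$$\mathbb E\,D_i(w_i)\le Ch^{-m}\int_{B_i}D_i(u(y))\,dy\le Ch^{-m}\sigma(B_i\times B_i).$$

To bound $R_e$, let $\gamma:[0,1]\to M$ be the geodesic from $x_i$ to $x_j$, and put $y_t=\psi(\gamma(t))$. The function
$$\Psi(y)=\Phi_{ij}(u(y))=\int k_e(x)\,d_xG(x,y)(\xi_{ij}(x))\,dx$$
is Lipschitz. For almost every $y$,
$$d\Psi_y(\eta)=-\int k_e(x)\,A_{xy}(\xi_{ij}(x),\eta)\,dx .$$
Indeed, this is the definition of $A$ when $k_e\xi_{ij}$ is smooth. The general case follows by $L^1$ approximation, since $d_xG$ and $A$ are bounded.

Each $y_t$ has density at most $Ch^{-m}\mathbf 1_{B_i}$. By Fubini's theorem, almost surely $y_t$ avoids the exceptional null sets of $\Psi$ and $u$ for almost every $t$. Hence, almost surely,
$$b_e(w)=\Psi(y_0)-\Psi(y_1)=\int_0^1\!\!\int k_e\,A_{xy_t}(\xi_{ij},\dot y_t)\,dx\,dt,\qquad |w|_e^2\le\int_0^1|du(\dot y_t)|^2dt .$$
It follows that
$$R_e\le\int_0^1\!\!\int k_e(x)\,Q_{xy_t}(\xi_{ij}(x),\dot y_t)\,dx\,dt .$$

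By (N2) and the $C^1$ bound on $\psi$, we have $|\dot y_t-P\xi_{ij}(x)|\le Ch^2$. So the value of $Q$ above is at most $Ch^2\beta(x,y_t)+CL^2h^4$. Taking expectations,
$$\mathbb E\,R_e\le Ch^{2-2m}\iint_{B_i\times B_i}\beta+CL^2h^4 .$$
Since $\sum_j\omega_{ij}\le Ch^{m-2}$, this proves (b).

(c) The balls $B_i$ have bounded overlap. Sum (b) and apply Proposition 3 with $s=6\Lambda h$. ∎

Combining (a) with Lemma 2(c), we obtain
$$\mathcal D(d(z,w))\le\sum_{i\in S}\varepsilon_i\qquad\text{if $z$ is harmonic on $S$ and equals $w$ off $S$.}\tag{5}$$

## 5. Error estimates

### 5.1 The $L^2$ bound in Theorem B

Let $C_S$ be a constant such that $\|f\|^2\le C_S\mathcal D(f)$ for all $f$ vanishing off $S$. Let $z$ be harmonic on $S$ and equal to $w$ off $S$. By Lemma 2(b), $d(z,v)\le Lh$.

Choose a cutoff $\zeta$ equal to $1$ within $\delta/4$ of $S$ and supported within $\delta/2$ of $S$, with $[\zeta]\le C\delta^{-2}\operatorname{vol}\Omega$. By (5) and Proposition 4(c),
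$$\|d(u,v)\|^2\le C\,(1+C_S\delta^{-2})\operatorname{vol}(\Omega)\,L^2h^2.\tag{6}$$
The set $S$ misses a ball of radius $\delta$, so Lemma 1(b) allows $C_S\le C_\delta$. This proves the first bound of Theorem B.

### 5.2 The integral bounds in Theorem C

By (H2), we may take $L^2=CE$. Apply Proposition 4 with $S=V$, $z=v$ and $\zeta=1$, and fix an outcome with $\sum_i\varepsilon_i\le Ch^2E$. Lemma 2(c) and Proposition 4(a) give Theorem C(b), together with
$$0\le\tfrac12\mathcal D(d(v,w))\le E_h(w)-E_h(v)\le Ch^2E.\tag{7}$$
Lemma 1(b) now gives the first half of Theorem C(c), with $t$ the mean of $d(v,w)$.

For (a), put $E^*=\frac12\sum_e\omega_ea_e^2\le CE$. Summing (3) over $i$ gives the identity
$$E_h(w)+E^*-2E=\sum_iD_i(w_i)+\tfrac12\sum_e\omega_eR_e .$$
The right side lies in $[0,Ch^2E]$. By Theorem C(b), $|\sqrt{E^*}-\sqrt{E_h(v)}|\le Ch\sqrt E$. Together with (7), this proves Theorem C(a).

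### 5.3 Pointwise bounds

**Lemma 5.** Let $x_0$ be a vertex and $20\Lambda h\le r\le r_0/5$. Let $u$ be harmonic on $B(x_0,5r)$, with $|du|\le L$. Let $v$ be harmonic on a set $S$ and equal to $u$ at the other vertices of this ball. Then for every $t\ge0$,
$$d(u,v)(x_0)\le t+Cr^{-m/2}\big\|(d(u,v)-t)_+\big\|_{B(x_0,r)}+CLh\sqrt{\log(r/h)}.$$

*Proof.* Let $r_k=2^{-k}r$ for $0\le k\le n$, where $3\Lambda h\le r_n<6\Lambda h$. Put $S_k=S\cap B(x_0,r_k)$. Let $z^k$ be harmonic on $S_k$ and equal to $w$ elsewhere, and set
$$\lambda_k=\Big(r_k^{2-m}\sum_{i\in S_k}\varepsilon_i\Big)^{1/2}.$$
By (5) and Lemma 1(b), $\|d(z^k,w)\|\le Cr_k^{m/2}\lambda_k$. In particular, $d(z^n,w)(x_0)\le C\lambda_n$.

The function $d(z^k,z^{k+1})$ is subharmonic in $B(x_0,r_{k+1})$. On $S_{k+1}$ this is Lemma 2(a), and at the other vertices of that ball the function vanishes. Lemma 1(c) gives
$$d(z^k,z^{k+1})(x_0)\le C(\lambda_k+\lambda_{k+1}).$$
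For the same reason, $(d(v,z^0)-t-Lh)_+$ is subharmonic in $B(x_0,r)$. It is at most $(d(u,v)-t)_++d(z^0,w)$. Apply Lemma 1(c) to it and add the estimates:
$$d(u,v)(x_0)\le t+2Lh+Cr^{-m/2}\big\|(d(u,v)-t)_+\big\|_{B(x_0,r)}+C\sum_{k=0}^n\lambda_k.\tag{8}$$

By Cauchy–Schwarz, it remains to show that $\mathbb E\sum_k\lambda_k^2\le CL^2h^2$. We use a truncated Green function. Let $\chi$ be smooth, equal to $1$ on $[h,3r]$, zero outside $[h/2,4r]$, and monotone on the two remaining intervals. Put
$$\zeta(x)=\int_{|xx_0|}^\infty s^{1-m}\chi(s)\,ds .$$
With $s=|xx_0|$, we have $\Delta\zeta=-s^{1-m}\chi'(s)+O(s^{2-m})$. Hence $[\zeta]\le C$.

If $i\in S_k$, then $B_i\subset B(x_0,2r_k)$. The intervals $[2r_k,3r_k]$ are disjoint, so
$$\inf_{B_i}\zeta\ge c\sum_{k:\,i\in S_k}r_k^{2-m}.$$
Proposition 4(c) finishes the proof. ∎

Taking $r=\delta/5$ and $t=0$ gives the second bound of Theorem B. Taking $r=r_0/5$ and $S=V$ completes Theorem C.

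### 5.4 The exponent is optimal

Take the square grid with unit weights on a flat torus, and let $1<a<2$. Let $X$ be the Euclidean cone of angle $2\pi a$. On a disc $\Omega$ about $0$, put $u(re^{i\theta})=(r^a,a\theta)$. Let $S$ consist of the vertices of a smaller concentric disc.

The map $u$ is Lipschitz, and away from $0$ it is $z^a$ in isometric charts. It is harmonic across $0$. Indeed, its squared distance to its harmonic replacement is bounded, subharmonic off one point and zero on the boundary, so it vanishes.

The five-point Laplacian of $z^a$ at a large integer $j$ equals
$$\tfrac16a(a-1)(a-2)(a-3)\,j^{a-4}(1+o(1))\ne0 .$$
Fix such a $j$. Suppose that $\max d(u,v)=o(h^a)$ along a sequence. Then the five values of $v$ at and around $jh$ lie in a flat convex disc, where they satisfy the linear five-point equation. Dividing by $h^a$ gives a contradiction.

Thus $\liminf_{h\to0}h^{-a}\max d(u,v)>0$, and $a$ can be arbitrarily close to $1$. This completes Theorem B. ∎

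## 6. The Lipschitz estimate

We approximate $v$ by a harmonic map at every scale, as in the regularity theory of homogenization [AL], [AS]. That theory uses improvement of flatness, which is not available uniformly over CAT(0) targets. We use the monotonicity (H4) in its place.

Write $B_r=B(x_0,r)$ and $N(r)^2=r^{-m}E_h(v;B_r)$.

**Lemma 6.** Let $v$ be harmonic in $B_r$, where $C_1h\le r\le r_0$. Put $\theta=(h/r)^{2/(m+4)}$. There is a harmonic map $u$ on $B_{r/2}$ with
$$E(u)\le Cr^mN(r)^2,\qquad r^{-m}\int_{B_{r/4}}d(u,\hat v)^2\le C\theta\,r^2N(r)^2 .$$

*Proof.* Write $N=N(r)$ and $\delta=\theta r$. For $C_1$ large, we have $\theta\le1/100$ and $\delta\ge Ch$, with $C$ as large as needed.

Let $u$ be the harmonic replacement of $\hat v$ on $B_{r/2}$. Lemma 1(a) and (H1) give the energy bound. Since $d(u,\hat v)\in H_0^1$, the Poincaré inequality in a boundary layer gives
$$\int_{B_{r/2}\setminus B_{r/2-6\delta}}d(u,\hat v)^2\le Cr^m\delta^2N^2.\tag{9}$$

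By (H2), $|du|^2\le L^2:=C\theta^{-m}N^2$ on $\Omega=B_{r/2-\delta}$. Let $z$ be harmonic at the vertices of $B_{r/2-2\delta}$ and equal to $u$ at the other vertices of $\Omega$. Estimate (6), with $C_S=Cr^2$, gives
$$\|d(z,u)\|^2\le Cr^m\theta^{-2}L^2h^2\le Cr^m\delta^2N^2.\tag{10}$$
The last step uses the choice of $\theta$.

Put $U=B_{r/2-2\delta}\setminus B_{r/2-5\delta}$. Exchanging norms in (9) and using (10), we get
$$\|d(z,v)\|_U^2\le Cr^m\delta^2N^2 .$$

We propagate this bound inward. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$, $\Theta'=1$ on $[r\delta/2,\infty)$ and $\Theta''\le C/(r\delta)$. Put
$$\zeta(x)=\Theta\big((r/2-3\delta)^2-|xx_0|^2\big)\ge0 .$$
By Lemma 1(d), $\Delta_h\zeta\le-c$ in $B_{r/2-5\delta}$ and $|\Delta_h\zeta|\le C/\theta$ in $U$. Elsewhere $\Delta_h\zeta=0$.

The function $d(z,v)^2$ is subharmonic on the support of $\zeta$. Summation by parts gives $\sum_id(z_i,v_i)^2\Delta_h\zeta(i)\ge0$, and therefore
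$$\|d(z,v)\|^2_{B_{r/2-5\delta}}\le C\theta^{-1}\|d(z,v)\|_U^2\le C\theta\,r^{m+2}N^2 .$$
Combine this with (10) and exchange norms again. ∎

**Proof of Theorem A.** Let $r_k=16^{-k}R$, and let $n$ be the last index with $r_n\ge C_1h$. For $k\le n$, let $u_k$ be the map given by Lemma 6 at radius $r_k$. Put
$$N_k=N(r_k),\qquad H_k=H(u_k,r_k/8),\qquad t_k=(h/r_k)^{1/(m+4)} .$$
Then $\sum_{k\le n}t_k\le C$ and $N_{k+1}\le CN_k$. By (H2), $H_0\le CN_0$.

For $k<n$, both $u_k$ and $u_{k+1}$ approximate $\hat v$ on $B_{r_{k+1}/4}$. Their squared distance is subharmonic by (H3). The mean value inequality gives
$$\sup_{B_{r_{k+1}/8}}d(u_k,u_{k+1})\le Ct_kr_kN_k .$$
Hence, by (H4),
$$H_{k+1}\le H(u_k,r_{k+1}/8)+Ct_kN_k\le e^{Cr_k^2}H_k+Ct_kN_k.\tag{11}$$

Next let $k\le n$ and $p=u_k(x_0)$. Test the second inequality of Lemma 2(a) against a smooth cutoff, and use Lemma 1(d). This gives
$$E_h(v;B_{r_k/16})\le Cr_k^{-2}\|d(v,p)\|_{B_{r_k/10}}^2 .$$
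Exchange norms, apply Lemma 6, and use $h/r_k\le t_k$. We obtain
$$N_{k+1}\le C(H_k+t_kN_k).\tag{12}$$

Since $\sum r_k^2\le C$, (11) and (12) give
$$N_{k+1}\le CN_0+C\sum_{l\le k}t_lN_l .$$
The discrete Gronwall inequality yields $N_{n+1}\le CN_0$. The radius $r_{n+1}$ lies between $4\Lambda h$ and $C_1h$. Lemma 1(a) now shows that $\hat v$ is $CN_0$-Lipschitz near $x_0$. ∎

Suppose that $X$ is proper and that $\rho$ fixes no point at infinity. Fix finitely many generators $\gamma$ of $\pi_1M$. Then
$$\{p:\ d(p,\rho(\gamma)p)\le D\text{ for all generators }\gamma\}\quad\text{is compact for each }D.\tag{13}$$
Otherwise this closed convex set would contain a ray, whose endpoint would be fixed. In particular, $E_h$ attains its minimum.

**Corollary 7.** Under these hypotheses, every sequence of interpolated discrete harmonic maps with $h\to0$ has a subsequence converging uniformly to a harmonic map.

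*Proof.* Comparison with a fixed Lipschitz map bounds $E_h(v)$. Theorem A, (13) and the Arzelà–Ascoli theorem give a uniform limit. By Lemma 6 at a fixed radius, the limit is locally an $L^2$ limit of harmonic maps. By (H3), it is then a locally uniform limit of them. The maximum principle shows that it equals its harmonic replacement on small balls. ∎

## 7. Strong convexity

### Proof of Theorem D(a)

Let $Z$ be a vector field along $z$. For $e=ij$, let $c_e:[0,1]\to X$ be the geodesic from $z_i$ to $z_j$. Let $Y$ be the Jacobi field along $c_e$ with end values $Z_i,Z_j$. Put $\mathcal K(Y,W)=-\langle R(Y,W)W,Y\rangle\ge0$. The second variation formula reads
$$\operatorname{Hess}E_h(Z,Z)=\sum_e\omega_eI_e,\qquad I_e=\int_0^1\big(|Y'|^2+\mathcal K(Y,c_e')\big).$$

Suppose that (a) fails. Then there is a sequence of networks, maps and fields with $E_h(z)\le K$, $\|Z\|=1$ and $\sum\omega_eI_e\le\epsilon^2$, where $0<\epsilon\to0$.

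*Step 1: short paths.* We have $\big||Z_i|-|Z_j|\big|\le\sqrt{I_e}$. By Lemma 1(b), $|Z|$ is within $C\epsilon$ in $L^2$ of a constant in $[c,C]$.

Give the edge $e$ the length $\ell_e=|z|_e+\sqrt{I_e}/\epsilon$, so that $\sum\omega_e\ell_e^2\le4K+2$. Let $d_\ell$ be the resulting path distance on the lifted graph. For $x\in\widetilde M$, choose a nearest vertex $i(x)$, measurably and equivariantly. Lemma 1(a), applied on $\widetilde M$ to $f=d_\ell(i(x),\cdot)$, gives
$$d_\ell(i(x),i(y))\le C\Big(hg_\ell(x)+\int_{[x,y]}g_\ell+hg_\ell(y)\Big).$$

Let $B\subset\widetilde M$ be a fixed ball containing a fundamental domain and its translates by the generators. The segment inequality [CC, Theorem 2.11] gives $\iint_{B\times B}\int_{[x,y]}g_\ell\le C\int_{3B}g_\ell$. Hence $\iint_{B\times B}d_\ell(i(x),i(y))\le C_K$, where $C_K$ also depends on $K$. By the triangle inequality, the mean of $d_\ell(i(x),\gamma i(x))$ over the fundamental domain is at most $C_K$ for each generator $\gamma$.

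Chebyshev's inequality now gives a vertex $i$ with $c\le|Z_i|\le C$ and $d_\ell(i,\gamma i)\le C_K$ for all generators.

*Step 2: passage to the limit.* Concatenate the pairs $(c_e,Y)$ along these paths. For each generator, we get a curve $(c,Y)$ in $TX$ from $Z_i$ to $\rho(\gamma)Z_i$. Its length in the Sasaki metric is at most $C_K$, and
$$\int\Big(|Y'|+\sqrt{\mathcal K(Y,c')}\Big)\le C_K\epsilon .$$
By (13), all these curves lie in one compact set. Parametrize them with constant speed and pass to uniform limits.

The integrand is a continuous family of seminorms in the velocity, so the integral is lower semicontinuous. We obtain a vector $Z_\infty\ne0$ and, for each generator, a Lipschitz curve $(c,Y)$ from $Z_\infty$ to $\rho(\gamma)Z_\infty$. Along it, $Y$ is parallel and $\mathcal K(Y,c')=0$ almost everywhere.

*Step 3: a fixed point at infinity.* We claim that the point at infinity determined by $Y$ is constant along such a curve.

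In negative curvature, $c'$ is a multiple of $Y$. So $(c,Y)$ stays on one orbit of the geodesic flow.

In a symmetric space with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ at $c(0)$, lift $c$ horizontally to a path of isometries $g(s)$ with $g(0)=1$. Then $Y=gZ_\infty$ and $g^{-1}g'\in\mathfrak p$. The curvature condition says $[g^{-1}g',Z_\infty]=0$. So $g(s)$ centralizes $Z_\infty$ and fixes its endpoint at infinity.

In both cases, every generator fixes the endpoint of $Z_\infty$. This is a contradiction. ∎

### Proof of Theorem D(b)

The geodesic from $v$ to $w$ stays in the sublevel set $\{E_h\le E_h(w)\}$, and $E_h(w)\le CE$. Part (a) and (7) give $\|d(u,v)\|\le C'h$.

Here $u$ is smooth. The density of $\sigma$ and the function $Q_{xy}(\xi,P\xi)$ are therefore smooth and nonnegative, and they vanish on the diagonal. So they are $O(|xy|^2)$ for $|\xi|\le1$.

Proposition 4(b) gives $\mathbb E\,\varepsilon_i\le C'h^{m+2}$, and hence $\mathbb E\,\lambda_k\le C'r_kh$. Inequality (8) with $t=0$ yields $\max d(u,v)\le C'h$. Theorem A extends the bound to $\hat v$. ∎

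### Proof of Theorem D(c)

Let $N$ be the target surface. Let $Y$ be a unit vector field along $f:M\to N$, defined on the support of a function $\chi$. Then
$$\operatorname{Hess}E_f(\chi Y,\chi Y)=\int|\nabla\chi|^2+\int\chi^2\big(|\nabla Y|^2+|Y\wedge df|^2\big).\tag{14}$$

Any two unit vectors of $\mathbb H^2$ are joined by smooth paths $(c,Y)$ of arbitrarily small cost $\int_0^1(|Y'|^2+|Y\wedge c'|^2)$. Motion along the geodesic flow costs nothing. To pass between two geodesics with a common forward or backward endpoint, flow a distance $T$ toward that endpoint, cross along a horocycle, and flow back. This costs $O(e^{-2T})$. Any two oriented geodesics are related by at most three such moves. Each piece can be parametrized to be stationary near its ends.

Fix $\epsilon>0$. Points have zero capacity in dimension two. So there are a small closed disc $D\subset M$ and a smooth function $0\le\chi\le1$, vanishing near $D$, with
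$$\int|\nabla\chi|^2<\epsilon,\qquad\int\chi^2\ge\tfrac12\operatorname{area}M.$$

The complement of $D$ is a disc with bands attached. Map that disc to one point of the unit tangent bundle $T^1N$. Map each band, through its lengthwise coordinate, to a loop in $T^1N$ whose projection represents the element of $\pi_1N$ prescribed by the homotopy class. By the previous construction, the loops can be chosen so that the last integral in (14) is less than $\epsilon$.

The resulting map $f$ is null-homotopic on $\partial D$, so it extends smoothly over $D$. Since $N$ is aspherical, the extension lies in the prescribed class. The Rayleigh quotient of (14) is at most $4\epsilon/\operatorname{area}M$. Thus $E$ is not strongly convex.

Finally, consider an almost asymptotically Laplacian sequence in the sense of [GLM]. By [GLM, §3.5], the discrete energies of a smooth map converge to its energy, and the vertex measures converge to the area measure. Suppose that a subsequence of the discrete energies were $\alpha$-strongly convex for some $\alpha>0$. Passing to the limit along $s\mapsto\exp_f(s\chi Y)$ would bound the Rayleigh quotient below by $\alpha$, a contradiction. ∎
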